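# Duals of arbitrary latent fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett, Cruttwell, Gallagher and Pronk proved that a hyperconnected latent fibration has a fibrational dual, which is again hyperconnected. We remove the hypothesis: every latent fibration has an essentially unique hyperconnected dual. We also settle two stronger forms of the question. All subvertical maps can be reversed if and only if the latent fibration is admissible. A dual with the same restriction idempotents exists if and only if vertical maps are hyper-open and their ranges are stable under reindexing; this dual is unique and involutive. The proofs rest on a Grothendieck construction for all latent fibrations.

## 1. Known results and new results

Every Grothendieck fibration has a dual, obtained by taking the opposite of each fibre [6, §1.10]. Latent fibrations [1] are the analogue of fibrations for restriction categories [2]. A stated goal of [1] is to understand fully when they have duals. The best previous result is a sufficient condition.

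> **Theorem** ([1, Theorem 6.5 and Corollary 6.11]). A hyperfibration, that is, a hyperconnected latent fibration $p$, has a dual hyperfibration $p^*$, and $p^{**}\cong p$.

I know of no later weakening of this hypothesis and no converse. Subsequent work on dual fibrations, such as [8, 9], uses ordinary fibrations.

The dual of [1] reverses the fibres, reverses all subvertical maps, and keeps the restriction idempotents. We determine exactly when each feature can be obtained. Since [1] gives a construction rather than a definition of a dual, we first supply a definition. Standard terminology is recalled in §2.

Let $p:\mathbb E\to\mathbb B$ be a latent fibration. For each pair $x=(u,Y)$ with $u:A\to pY$ and $u\,p(1_Y)=u$, choose a prone lift $c_x:E_x\to Y$ of $u$. These pairs are the objects of the **fibre** $P_p(A)$. Maps $(u,Y)\to(u',Y')$ exist only when $\overline u=\overline{u'}$. They are the maps $\varphi:E_x\to E_{x'}$ over $\overline u$ with $\varphi=\overline{c_x}\,\varphi\,\overline{c_{x'}}$. Reindexing makes $P_p$ an indexed category (§§3–4). For an ordinary fibration it is the usual split indexed category.

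A **dual** of $p$ is a latent fibration $q$ over $\mathbb B$ with an indexed equivalence $P_q\to P_p^{\rm op}$. It is **exact** if this equivalence matches the restriction idempotents of $q$ and $p$ (Definition 5.1).

Call $v:X\to Y$ **vertical** if some restriction idempotent $d$ on $Y$ satisfies $vd=v$ and $pd=pv$. Following [1], call $v$ **hyper-open** if there is a restriction idempotent $\widehat v$ on $Y$, its **range**, such that
$$\{t\le\widehat v\}\longrightarrow\{d\le\overline v\},\qquad t\longmapsto\overline{vt}$$
is a bijection.

**Main Theorem.** *Let $p:\mathbb E\to\mathbb B$ be any latent fibration.*

**A.** *There is a dual $p^h$ of $p$ which is a hyperfibration. It is unique up to equivalence over $\mathbb B$ and functorial in $p$. If prone lifts can be chosen with prone restrictions, for instance if $p$ is separated, it has a model with the same objects as $\mathbb E$.*

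**B.** *The following are equivalent:*

1. *$p$ is admissible;*
2. *the opposite of each strand of $p$ embeds fully, over $\mathbb B$, in the corresponding strand of $p^h$;*
3. *the same holds with $p^h$ replaced by some restriction semifunctor into $\mathbb B$.*

**C.** *There is an exact dual of $p$ if and only if both of the following hold:*

- **(H)** *every vertical map of $\mathbb E$ is hyper-open;*
- **(BC)** *$\widehat{u^*\varphi}=u^*\widehat\varphi$ for every $u:A'\to A$ and every map $\varphi$ of $P_p(A)$.*

*The exact dual is then unique up to equivalence. It has a model $p^\vee$ with the same objects as $\mathbb E$, and $p^{\vee\vee}\cong p$.*

**D.** *If $p$ is a hyperfibration, then $p^\vee$ exists, is isomorphic to the dual $p^*$ of [1], and is equivalent to $p^h$.*

As in [1], latent fibrations may be semifunctors, and $p^h$ usually is one. The models on the objects of $\mathbb E$ are restriction functors whenever $p$ is.

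Part A is consistent with the observation in [1] that opposites of restriction categories do not inherit a restriction structure. The dual $p^h$ keeps every map of every fibre, but its restriction records only partiality in the base. Proposition 5.4 shows that every functorial construction must discard the fibrewise restriction. Part C says exactly when nothing need be discarded, and it covers latent fibrations that are neither separated nor admissible (§8).

The main tool is a Grothendieck construction (Theorem 4.2). The conclusion of [1] announces such a construction, without stating it, as a categorification of the restriction presheaves of Garner and Lin [4]. Our indexed categories follow that suggestion. Section 3 adapts the classical splitting of a fibration [5]. For ranges see [3], and for birestriction structures see [7].

## 2. Conventions

Composition is diagrammatic, and we assume the choice needed to select lifts. Numbered references to [1] follow its arXiv version.

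A restriction category has an operation $f\mapsto\overline f$ satisfying
$$\overline f f=f,\qquad \overline f\,\overline g=\overline g\,\overline f,\qquad \overline{\overline f g}=\overline f\,\overline g,\qquad f\overline g=\overline{fg}\,f .$$
Write $\mathcal O(X)$ for the semilattice of restriction idempotents on $X$. A map is *total* if $\overline f=1$, and the restriction is *trivial* if all maps are total. We use freely that $\overline{fg}=\overline{f\overline g}\le\overline f$ and that monics are total. A *partial isomorphism* $\alpha$ has a partial inverse with $\alpha\alpha^{-1}=\overline\alpha$ and $\alpha^{-1}\alpha=\overline{\alpha^{-1}}$. It is a *restriction retraction* if $\alpha^{-1}$ is total.

A *restriction semifunctor* $p:\mathbb E\to\mathbb B$ preserves composition and restriction. Put $|X|=p(1_X)$. A map $c:X\to Y$ is *prone* if, whenever $g:Z\to Y$ and $h:pZ\to pX$ satisfy $h\,pc=pg$ and $h\,\overline{pc}=h$, there is a unique $l:Z\to X$ with
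$$pl=h,\qquad lc=g,\qquad l\overline c=l .$$
Then $\overline l=\overline g$. We call the uniqueness clause *cancellation*. The semifunctor is a *latent fibration* if every $u:A\to pY$ with $u|Y|=u$ has a prone lift with codomain $Y$. A *morphism* of latent fibrations is a restriction functor over $\mathbb B$ preserving prone maps.

A map is *subvertical* if it lies over a restriction idempotent. The *strand* over $A$ consists of the objects over $A$ and the subvertical maps between them. We say that $p$ is:

- *separated* if it is injective on each $\mathcal O(X)$;
- *admissible* if every $e\le|X|$ lifts to a prone element of $\mathcal O(X)$;
- *hyperconnected* if each $\mathcal O(X)\to\{e\le|X|\}$ is bijective.

We use the following facts.

**(F1)** Identities, restriction retractions and composites of prone maps are prone [1, Lemmas 3.13, 3.16].

**(F2)** Prone maps $c,c'$ over $u$ with a common codomain are related by a partial isomorphism $\alpha$ over $\overline u$ with $\alpha c'=c$, $\overline\alpha=\overline c$ and $\overline{\alpha^{-1}}=\overline{c'}$. A map so related to a prone map is prone [1, Lemma 3.15].

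**(F3)** A restriction semifunctor is separated if and only if all restriction idempotents are prone. It is hyperconnected if and only if it is separated and admissible [1, Propositions 4.11, 4.18].

**(F4)** A restriction idempotent $t$ over $e$ is prone if and only if $gt=g$ whenever $(pg)e=pg$. Indeed, the definition forces $h=pg$ and $l=g$.

An *equivalence over $\mathbb B$* is an equivalence in the 2-category $\mathsf{SRest}$ of [1] whose semifunctors commute with the projections and whose transformations have subvertical components. All our equivalences come from the following criterion.

**(F5)** A fully faithful restriction functor $K$ over $\mathbb B$ is an equivalence if every object $y$ of its codomain admits a total subvertical partial isomorphism $m_y$ into the image of $K$. The inverse semifunctor is $f\mapsto K^{-1}(m_y^{-1}fm_{y'})$, and the $m_y$ give the transformations.

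## 3. Strictification

Call a latent fibration **strict** if, for every object $x$ and every $w:A\to px$, it is equipped with a *total* prone map $k_{w,x}:w^*x\to x$ over $w|x|$, such that
$$k_{w,x}=1_x\ \text{ if }w|x|=|x|,\qquad k_{w'w,x}=k_{w',w^*x}\,k_{w,x}.\tag{1}$$
Then $|w^*x|=\overline{w|x|}$. A *strict morphism* is a restriction functor over $\mathbb B$ preserving the maps $k$. By (F2), it preserves all prone maps.

Given any latent fibration $p$, choose lifts $c_x$ as in §1. Put $[Y]=(|Y|,Y)$ and take $c_{[Y]}=1_Y$. Let $\widetilde{\mathbb E}$ have as objects all the pairs $x=(u,Y)$. Its maps $x\to y$ are the maps $f:E_x\to E_y$ with $f=\overline{c_x}f\overline{c_y}$. Composition, restriction and projection are those of $\mathbb E$. The identity of $x$ is $\overline{c_x}$, so $|x|=\overline u$.

We identify $\mathbb E$ with the full subcategory on the objects $[Y]$. The idempotent $\overline{c_x}$ also defines a total subvertical partial isomorphism
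$$m_x:x\longrightarrow[E_x].$$

**Lemma 3.1.** *The projection $\widetilde{\mathbb E}\to\mathbb B$ is a strict latent fibration, and $\mathbb E\hookrightarrow\widetilde{\mathbb E}$ is a morphism and an equivalence. Every morphism $K:\mathbb E\to\mathbb F$ into a strict latent fibration extends uniquely to a strict morphism $\widetilde K:\widetilde{\mathbb E}\to\mathbb F$. If $K$ is fully faithful, so is $\widetilde K$.*

*Proof.* For $x=(u,Y)$ put $w^*x=(wu,Y)$. Let $k=k_{w,x}$ be the unique map over $w\overline u$ with $kc_x=c_{w^*x}$ and $k\overline{c_x}=k$. It is total in $\widetilde{\mathbb E}$, and cancellation of $c_x$ gives (1).

To see that $k$ is prone, let $g:z\to x$ and $h$ satisfy $h\,pk=pg$ and $h\,\overline{pk}=h$. For a map $l$ over $h$ with $l\overline k=l$, cancellation of $c_x$ gives
$$lk=g\iff l\,c_{w^*x}=g\,c_x .$$
The second equation has exactly one such solution. It satisfies $\overline l=\overline g\le\overline{c_z}$, so it is a map of $\widetilde{\mathbb E}$. The same inequality shows that prone maps of $\mathbb E$ remain prone in $\widetilde{\mathbb E}$. The inclusion is an equivalence by (F5).

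Given $K$, use (F2) to obtain a total partial isomorphism $\alpha_x:u^*KY\to KE_x$ with
$$\alpha_x\,Kc_x=k_{u,KY},\qquad \overline{\alpha_x^{-1}}=K\overline{c_x}.$$
Put $\widetilde Kx=u^*KY$ and $\widetilde Kf=\alpha_x(Kf)\alpha_y^{-1}$. This is a restriction functor over $\mathbb B$ extending $K$, and it is fully faithful if $K$ is. We have $(\widetilde Kk_{w,x})k_{u,KY}=k_{wu,KY}$, so cancellation shows that it is strict.

Finally, $m_xc_x=k_{u,[Y]}$, so any strict extension sends $m_x$ to $\alpha_x$. Every map $x\to y$ has the form $m_xfm_y^{-1}$ with $f$ in $\mathbb E$, which proves uniqueness. ∎

In particular, $\widetilde{\mathbb E}$ is functorial in $p$ and independent of the choices up to isomorphism.

## 4. A Grothendieck construction

An **indexed category** over $\mathbb B$ is a functor $P:\mathbb B^{\rm op}\to\mathbf{Cat}$, written $u\mapsto u^*$, with an *extent* $|x|\in\mathcal O(A)$ for each object $x$ of $P(A)$. We require that the source and target of each map $\varphi$ have the same extent, written $|\varphi|$, and that
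$$|u^*x|=\overline{u|x|},\qquad |\varphi|^*\varphi=\varphi .$$
Consequently $u^*\varphi=(u|\varphi|)^*\varphi$. We call $P$ an **indexed restriction category** if each $P(A)$ is a restriction category and each $u^*$ is a restriction functor.

Define a category $G(P)$ whose objects are those of all the $P(A)$. A map $x\to y$ is a pair
$$(u,\varphi),\qquad u=|x|\,u\,|y|,\qquad \varphi:\overline u^{\,*}x\to u^*y .$$
Identities are $(|x|,1)$, and composition is
$$(u,\varphi)(w,\psi)=\big(uw,\ (\overline{uw}^{\,*}\varphi)(u^*\psi)\big).\tag{2}$$
This is associative: since $\overline{uwt}\,u=u\,\overline{wt}$, both bracketings of $(u,\varphi)(w,\psi)(t,\chi)$ equal
$$\big(uwt,\ (\overline{uwt}^{\,*}\varphi)\,((u\overline{wt})^*\psi)\,((uw)^*\chi)\big).$$

If $P$ is an indexed restriction category, put $\overline{(u,\varphi)}=(\overline u,\overline\varphi)$. The resulting idempotents on $x$ are the pairs $(e,\varepsilon)$ with $e\le|x|$ and $\varepsilon\in\mathcal O(e^*x)$. The first three restriction axioms follow from those in $P(A)$ and the formula
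$$(e,\varepsilon)(u,\varphi)=\big(eu,(\overline u^{\,*}\varepsilon)(e^*\varphi)\big).$$
For the fourth, put $e=\overline{uw}$. Then
$$(u,\varphi)\overline{(w,\psi)}=\big(u\overline w,\,(e^*\varphi)\overline{u^*\psi}\big)=\big(eu,\,\overline{(e^*\varphi)(u^*\psi)}\,e^*\varphi\big)=\overline{(u,\varphi)(w,\psi)}\,(u,\varphi).$$

In a general latent fibration, only some pairs $(e,\varepsilon)$ occur. A **support system** on $P$ assigns to each $x$ a set $S(x)$ of restriction idempotents on $x$ in $G(P)$, subject to these conditions:

- **(S1)** $(|x|,\varepsilon)\in S(x)$ for every restriction idempotent $\varepsilon$ on $x$ in $P$.
- **(S2)** If $(e,\varepsilon)\in S(y)$, then $(\overline{ue},u^*\varepsilon)\in S(u^*y)$.
- **(S3)** If $(e,\varepsilon)\in S(x)$ and $(e',\varepsilon')\in S(e^*x)$, then $(e',(e'^*\varepsilon)\varepsilon')\in S(x)$.
- **(S4)** If $\varphi:x\to y$ is a map of $P$ and $(e,\varepsilon)\in S(y)$, then $(e,\overline{(e^*\varphi)\varepsilon})\in S(x)$.

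The *maximal* support system contains all the pairs. Let $G(P,S)$ consist of the maps $f:x\to y$ of $G(P)$ with $\overline f\in S(x)$.

**Lemma 4.1.** *Assume (S1). Then $S$ is a support system if and only if $G(P,S)$ is closed under composition. In that case $(u,\varphi)\mapsto u$ makes $G(P,S)$ a strict latent fibration, with $k_{w,y}=(w|y|,1)$.*

*Proof.* Suppose that $S$ is a support system. Let $(u,\varphi):x\to y$ and $(w,\psi):y\to z$ lie in $G(P,S)$, and put $e=\overline{uw}$. By (S2), $(e,u^*\overline\psi)\in S(u^*y)$. By (S4), $(e,\overline{(e^*\varphi)(u^*\psi)})\in S(\overline u^{\,*}x)$. By (S3), applied with $(\overline u,\overline\varphi)$, this pair lies in $S(x)$. It is the restriction of the composite.

Conversely, (S2), (S3) and (S4) follow by precomposing a member of $S$ with, respectively, $k_{u,y}$, the map $(e,\varepsilon):x\to e^*x$, and $(|\varphi|,\varphi)$.

The maps $k_{w,y}$ are total and satisfy (1). By (2), $(h,\chi)k_{w,y}=(hw|y|,\chi)$. So in a lifting problem for $g$ over $h$, the unique lift has first component $h$ and the same second component as $g$. Its restriction is $\overline g$, so it lies in $G(P,S)$. ∎

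A morphism of pairs $(P,S)\to(P',S')$ is a natural transformation that preserves extents and restrictions and carries $S$ into $S'$.

**Theorem 4.2.** *The construction $G$ is an equivalence from the category of pairs $(P,S)$ to the category of strict latent fibrations over $\mathbb B$ and strict morphisms. Hence every latent fibration is equivalent over $\mathbb B$ to some $G(P,S)$.*

*Proof.* Let $p:\mathbb F\to\mathbb B$ be strict. Let $P(A)$ consist of the objects over $A$ and the maps $\varphi:x\to y$ with $p\varphi=|x|=|y|$. Define $w^*\varphi$ as the unique map over $\overline{w|x|}$ with
$$(w^*\varphi)k_{w,y}=k_{w,x}\varphi .$$
Cancellation and (1) show that $P$ is an indexed category. Also $\overline{w^*\varphi}=\overline{k_{w,x}\varphi}$, so $\overline{w^*\varphi}\,k_{w,x}=k_{w,x}\overline\varphi$. Thus $w^*$ preserves restrictions.

For $f:x\to y$ over $u$, put $Jf=(u,\varphi)$, where $\varphi$ is the unique map over $\overline u$ with
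$$\varphi\,k_{u,y}=k_{\overline u,x}\,f .$$
It follows that $(t^*\varphi)k_{tu,y}=k_{t\overline u,x}f$ for every $t$. If $Jg=(w,\psi)$ and $e=\overline{uw}$, then $u\overline w=eu$, and therefore
$$(e^*\varphi)(u^*\psi)k_{uw,z}=(e^*\varphi)k_{eu,y}\,g=k_{e,x}\,fg .$$
So $J:\mathbb F\to G(P)$ is a functor. It preserves restrictions, because $\overline\varphi=\overline{k_{\overline u,x}f}$ gives $\overline\varphi\,k_{\overline u,x}=k_{\overline u,x}\overline f$.

Let $d$ be a restriction idempotent on $x$ in $\mathbb F$, with $Jd=(e,\varepsilon)$, and write $k=k_{e,x}$. Let $r_d:x\to e^*x$ be the map over $e$ with $r_dk=d$. Since $kr_dk=kd=\varepsilon k$, cancellation gives $kr_d=\varepsilon$.

If $Jd=Jd'$, then $kd=kd'$, so $d=r_dkd=r_dkd'=dd'$. By symmetry $d=d'$. Thus $Jf=(u,\varphi)$ determines $\overline f$, and hence determines $f=r_{\overline f}\,\varphi\,k_{u,y}$. So $J$ is faithful.

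Let $S(x)$ be the set of all the $Jd$. Suppose $(u,\varphi):x\to y$ has restriction $Jd$, and put $f=r_d\,\varphi\,k_{u,y}$. Then $f$ lies over $u$ and $k_{\overline u,x}f=\overline\varphi\varphi k_{u,y}=\varphi k_{u,y}$. Hence $Jf=(u,\varphi)$, and the image of $J$ is exactly $G(P,S)$. Condition (S1) is clear, so $S$ is a support system by Lemma 4.1.

The isomorphism $J:\mathbb F\cong G(P,S)$ preserves the maps $k$, and by construction it is natural in strict morphisms. Applied to $\mathbb F=G(P,S)$, the construction returns $(P,S)$, by (2). The last assertion follows from Lemma 3.1. ∎

For any latent fibration $p$, let $(P_p,S_p)$ be the pair belonging to $\widetilde{\mathbb E}$. Its fibres are those described in §1. From now on we write $(P,S)=(P_p,S_p)$ and identify $\widetilde{\mathbb E}$ with $G(P,S)$.

**Lemma 4.3.** *If $p$ is separated, $P$ has trivial restriction. If $p$ is admissible, $S$ is maximal. For any indexed category $Q$ with trivial restriction, $G(Q)$ is a hyperfibration.*

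*Proof.* Every restriction idempotent on $x$ in $P$ lies over $|x|$, as does $1_x$. This gives the first assertion.

For the second, let $e\le|x|$ and let $t\in\mathcal O(E_x)$ be prone over $e$. By (F4), $k_{e,x}\,t\,\overline{c_x}=k_{e,x}$. Hence $J(t\overline{c_x})=(e,1)$ lies in $S(x)$. Now (S1) and (S3) give all pairs $(e,\varepsilon)$.

For the third, the restriction idempotents on $x$ are exactly the pairs $(e,1)$ with $e\le|x|$. ∎

## 5. All duals, and the proofs of A and B

Taking the opposite of each $P(A)$ gives an indexed category $P^{\rm op}$. We use the same name for a map and its opposite.

**Definition 5.1.** A *dual* of $p$ is a latent fibration $q:\mathbb F\to\mathbb B$ with an extent-preserving natural transformation $\theta:P_q\to P^{\rm op}$ whose components are equivalences of categories. It is *exact* if
$$(e,\varepsilon)\in S_q(x)\iff(e,\theta\varepsilon)\in S(\theta x)$$
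for every object $x$, every $e\le|x|$ and every endomorphism $\varepsilon$ of $e^*x$.

Strict naturality loses no generality. A pseudonatural $\theta$ is isomorphic to a strict one with $(u,Y)\mapsto u^*\theta[Y]$.

A **dual datum** $(\rho,S')$ consists of a restriction structure $\rho$ making $P^{\rm op}$ an indexed restriction category, together with a support system $S'$ on it.

**Proposition 5.2 (classification of duals).** *Each dual $(q,\theta)$ determines a unique dual datum for which $\theta$ preserves restrictions and preserves and reflects membership in the support systems. Then $q$ is equivalent over $\mathbb B$ to $G(P^{\rm op}_\rho,S')$. Every dual datum arises in this way. The dual is exact if and only if $S'=S$.*

*Proof.* For isomorphisms $\beta,\beta'$ in a restriction category, $\overline{\beta\psi\beta'}=\beta\overline\psi\beta^{-1}$. In particular, (S4) shows that support systems are invariant under conjugation by isomorphisms of the fibres.

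Write a map of $P^{\rm op}$ as $\alpha(\theta\psi)\alpha'^{-1}$, with $\alpha,\alpha'$ invertible. Its restriction must be $\alpha(\theta\overline\psi)\alpha^{-1}$. Likewise, for an isomorphism $\alpha:y\to\theta x$, the set $S'(y)$ must be the conjugate of $\theta S_q(x)$ by $\alpha$. By the first paragraph, these prescriptions are independent of the choices. The restriction axioms and (S1) transfer along $\theta$, and naturality shows that reindexing preserves $\rho$.

The functor $(u,\varphi)\mapsto(u,\theta\varphi)$ from $G(P_q)$ to $G(P^{\rm op})$ is fully faithful, and it is surjective on objects up to isomorphisms in the fibres. Up to these isomorphisms, it identifies $G(P_q,S_q)$ with $G(P^{\rm op}_\rho,S')$. So $S'$ is a support system by Lemma 4.1. The equivalence follows from (F5) and Lemma 3.1. Since $S$ and $S'$ are both invariant under conjugation, exactness means $S'=S$.

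Conversely, given a dual datum, put $\mathbb F=G(P^{\rm op}_\rho,S')$. By Lemma 3.1, its identity extends to a fully faithful strict morphism $\widetilde{\mathbb F}\to\mathbb F$, which is surjective on objects. This morphism preserves and reflects restriction idempotents, and its action on fibres is the required $\theta$. ∎

Subvertical maps of $G(P)$ compose by
$$(e,\varphi)(e',\psi)=\big(ee',\ ((ee')^*\varphi)((ee')^*\psi)\big).$$
So a subvertical map $v=(e,\varphi):x\to y$ of $G(P)$ gives a map $v^\circ=(e,\varphi):y\to x$ of $G(P^{\rm op})$, and
$$(vv')^\circ=v'^\circ v^\circ .\tag{3}$$
Thus the strands of $G(P^{\rm op})$ are the opposites of those of $G(P)$.

**Lemma 5.3 (keeping the objects).** *Let $(\rho,S')$ be a dual datum with $(m_x^{-1}m_x)^\circ\in S'([E_x])$ for all $x$. Let $\mathbb F$ be the full subcategory of $G'=G(P^{\rm op}_\rho,S')$ on the objects $[X]$. Then $\mathbb F$ is a latent fibration, and its inclusion extends to a strict isomorphism $\widetilde{\mathbb F}\cong G'$. So $\mathbb F$ is a dual with datum $(\rho,S')$. Its projection is a functor if $p$ is.*

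*Proof.* For $x=(u,Y)$, put $n=(m_x^{-1})^\circ:x\to[E_x]$ and $r=m_x^\circ:[E_x]\to x$. By (3), $nr=1$ and $rn\in S'([E_x])$. Hence $n$ is total and $\overline r=\overline{rn}=rn$. So both maps lie in $G'$, and $r$ is a restriction retraction.

By (F1), $r\,k_{u,[Y]}:[E_x]\to[Y]$ is prone over $u$ in $G'$, and hence in $\mathbb F$. Thus $\mathbb F$ is a latent fibration, and its inclusion preserves prone maps by (F2). The extension from Lemma 3.1 is fully faithful and sends $(u,[Y])$ to $u^*[Y]=(u,Y)$, so it is an isomorphism. Finally, $|[X]|=p(1_X)$. ∎

**Proof of A.** Give $P^{\rm op}$ the trivial restriction and the maximal support system, and let $p^h$ be the projection of $G(P^{\rm op})$. It is a dual by Proposition 5.2 and a hyperfibration by Lemma 4.3. By (F3) and Lemma 4.3, every hyperconnected dual has this same datum, so it is equivalent to $p^h$. Each step of $p\mapsto\widetilde{\mathbb E}\mapsto P\mapsto G(P^{\rm op})$ is functorial.

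If $\overline{c_x}$ is prone, then (F4) gives $m_x^{-1}m_x=J\overline{c_x}=(|x|,1)$. So when the lifts have prone restrictions, Lemma 5.3 applies. This is automatic for separated $p$, by (F3). ∎

**Proof of B.** If $p$ is admissible, then $\widetilde{\mathbb E}=G(P)$ by Lemma 4.3. By (3), its strands are exactly opposite to those of $p^h$. As $\mathbb E$ is full in $\widetilde{\mathbb E}$, condition 1 implies condition 2. Clearly 2 implies 3.

Assume condition 3. Let $e\le|X|$, and choose a prone $c:X'\to X$ over $e$. The reverse of $c$ has a restriction in the ambient restriction category. By fullness, this restriction corresponds to an endomorphism $i$ of $X$ in $\mathbb E$ with $pi=e$ and $ci=c$. Put $t=\overline i$. Then $pt=e$ and
$$ct=\overline{ci}\,c=c .$$
If $g:Z\to X$ satisfies $(pg)e=pg$, then $g$ factors through the prone map $c$, so $gt=g$. By (F4), $t$ is prone. Thus $p$ is admissible. ∎

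The choice of the trivial restriction in A is forced by functoriality.

**Proposition 5.4.** *Suppose a restriction structure on $P^{\rm op}$ is assigned to every pair $(P,S)$ over $\mathbb B$, so that the opposite of every morphism of pairs preserves restrictions. Then all the assigned structures are trivial.*

*Proof.* Let $\varphi$ be a map of $P(A)$ of extent $a$. The free restriction category on an arrow $f:0\to1$ has the four maps $1_0,\overline f,f,1_1$. Let $Q(A')$ be the disjoint union of copies of it, indexed by the maps $u:A'\to A$ with $ua=u$. Give copy $u$ the extent $\overline u$, and reindex by precomposition. The pairs listed in (S1) form a support system on $Q$.

Sending $f$ in copy $u$ to $u^*\varphi$ defines a morphism of pairs into $(P,S)$. The target of $f$ has no nonidentity endomorphism, so $f$ is total in $Q^{\rm op}$. Hence $\varphi=a^*\varphi$ is total in $P^{\rm op}$. ∎

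## 6. Exact duals: the proof of C

**Lemma 6.1.** *Let $v:X\to Y$ be hyper-open in a restriction category.*

1. *$\widehat v$ is the least $t\in\mathcal O(Y)$ with $vt=v$.*
2. *For $t\in\mathcal O(Y)$, the map $vt$ is hyper-open with range $\widehat v\,t$.*
3. *For $d\in\mathcal O(X)$, the map $dv$ is hyper-open, $\widehat{dv}\le\widehat v$, and $dv=v\,\widehat{dv}$.*
4. *If $w$ and $wv$ are hyper-open, then $\widehat w\,v=v\,\widehat{wv}$.*

*Proof.* The bijection $t\mapsto\overline{vt}$ preserves meets, so it is an order isomorphism. Hence $\overline{v\widehat v}=\overline v$, that is, $v\widehat v=v$. If $vt=v$, injectivity gives $t\widehat v=\widehat v$. This proves 1. Restricting the order isomorphism gives 2.

For 3, choose $t\le\widehat v$ with $\overline{vt}=d\overline v$. Then $dv=vt$, and 2 applies.

For 4, let $t\in\mathcal O(Y)$. Then
$$wvt=wv\iff w\,\overline{vt}=w\overline v\iff\widehat w\,\overline{vt}=\widehat w\,\overline v\iff\widehat wvt=\widehat wv .$$
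The outer equivalences follow from the restriction axioms, and the middle one from 1 and 2. So $\widehat{wv}=\widehat{\widehat wv}$ by 1, and 3 finishes the proof. ∎

By part 1, a map of $\widetilde{\mathbb E}$ is hyper-open there exactly when its underlying map is hyper-open in $\mathbb E$, and the ranges agree.

Every map $\varphi:x\to y$ of $P$ is vertical as a map of $\mathbb E$, with witness $\overline{c_y}$. If it is hyper-open, then $\varphi\widehat\varphi=\varphi$ and $\widehat\varphi\le\overline{c_y}$ force $p\widehat\varphi=|y|$. So $\widehat\varphi$ lies in $P$, and (BC) makes sense.

**Proposition 6.2.** *The following are equivalent.*

**(i)** *$p$ has an exact dual.*

**(ii)** *There is an operation $\varphi\mapsto\varphi^+$ making $P^{\rm op}$ an indexed restriction category with the same restriction idempotents as $P$, such that for every $\varphi:x\to y$ in $P$,*
$$(e,\varepsilon)\in S(x)\ \Longrightarrow\ \big(e,(\varepsilon\,e^*\varphi)^+\big)\in S(y).\tag{4}$$

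**(iii)** *(H) and (BC) hold.*

*Proof.* Written in $P$, the restriction axioms for $P^{\rm op}$ are commutativity of the idempotents $\varphi^+$, together with
$$\varphi\varphi^+=\varphi,\qquad(\varphi\psi^+)^+=\varphi^+\psi^+,\qquad\psi^+\varphi=\varphi(\psi\varphi)^+.\tag{5}$$

**(i)⇔(ii).** By Proposition 5.2, (i) says that there is a dual datum $(\rho,S)$. In that case (S1) forces $P$ and $P^{\rm op}_\rho$ to have the same restriction idempotents: both are given by the condition $(|x|,\varepsilon)\in S(x)$. When they do, conditions (S1)–(S3) are the same for both, and (S4) for $P^{\rm op}_\rho$ is (4).

**(ii)⇒(iii).** Let $v=(a,\varphi):x\to y$ be vertical in $G(P,S)$, with witness $(a,\delta)\in S(y)$. Thus $\varphi:a^*x\to a^*y$ and $\varphi\delta=\varphi$. For $e\le a$, write $\psi=e^*\varphi$.

In $G(P)$, the restriction idempotents below $(a,\varphi^+)$ are the pairs $(e,\tau)$ with $\tau\le\psi^+$. Those below $\overline v$ are the pairs $(e,\varepsilon)$ with $\varepsilon\le\overline\psi$. Consider the assignments
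$$(e,\tau)\mapsto\overline{v\,(e,\tau)}=(e,\overline{\psi\tau}),\qquad(e,\varepsilon)\mapsto\big(e,(\varepsilon\psi)^+\big).$$
They are mutually inverse, since (5) gives
$$\overline{\psi(\varepsilon\psi)^+}=\overline{\varepsilon\psi}=\varepsilon,\qquad(\overline{\psi\tau}\,\psi)^+=(\psi\tau)^+=\tau .$$

The first assignment preserves membership in $S$, because $G(P,S)$ is a restriction category. For the second, let $(e,\varepsilon)\in S(x)$. By (S2), it lies in $S(a^*x)$. By (4), $(e,(\varepsilon\psi)^+)\in S(a^*y)$. Since $\varphi\delta=\varphi$, we have $(\varepsilon\psi)^+\le e^*\delta$. So (S3), applied with $(a,\delta)$, puts this pair in $S(y)$.

Taking $(e,\varepsilon)=\overline v$ shows that $(a,\varphi^+)\in S(y)$. Hence $v$ is hyper-open with range $(a,\varphi^+)$, which proves (H). It also proves (BC), because reindexing preserves $(-)^+$.

**(iii)⇒(ii).** Put $\varphi^+=\widehat\varphi$. This fixes restriction idempotents, satisfies (5) by Lemma 6.1, and is preserved by reindexing by (BC).

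For (4), let $\varphi:x\to y$ be in $P$ and let $d=(e,\varepsilon)\in S(x)$. Lemma 6.1(3), applied in $\widetilde{\mathbb E}$, gives $t\in S(y)$ with $t\le\widehat\varphi$ and $d\varphi=\varphi t$. Projecting to $\mathbb B$ shows that $t=(e,\tau)$ for some $\tau$. With $\psi=e^*\varphi$, we obtain
$$\varepsilon\psi=\psi\tau,\qquad\tau\le e^*(\varphi^+)=\psi^+ .$$
Hence $(\varepsilon\psi)^+=\psi^+\tau=\tau$, and so $(e,(\varepsilon\psi)^+)=t\in S(y)$. ∎

**Proof of C.** Proposition 6.2 gives the criterion. By (5), $\varphi^+$ must be the least restriction idempotent $\varepsilon$ with $\varphi\varepsilon=\varphi$. So the dual datum of an exact dual is unique, and Proposition 5.2 gives uniqueness up to equivalence.

The hypothesis of Lemma 5.3 holds because $S'=S$. Let $p^\vee:\mathbb E^\vee\to\mathbb B$ be the resulting dual on the objects $[X]$. Its pair is $(P^{\rm op},S)$, which satisfies (ii) using the original restriction of $P$. Hence $\mathbb E^{\vee\vee}$ is isomorphic to the full subcategory of $G(P,S)$ on the objects $[X]$, which is $\mathbb E$. ∎

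A *birestriction category* is a restriction category whose opposite has a restriction structure $(-)^+$ with the same restriction idempotents.

**Corollary 6.3.** *An admissible $p$ has an exact dual if and only if its fibres are birestriction categories and reindexing preserves $(-)^+$. A separated $p$ has an exact dual if and only if $S(x)$ and $S(y)$ have the same image in $\mathbb B$ for every map $x\to y$ in a fibre.*

*Proof.* Apply Lemma 4.3 and Proposition 6.2. In the admissible case (4) is automatic. In the separated case $(-)^+$ is trivial, and (S4) and (4) are the two inclusions between the images. ∎

## 7. Comparison with the span dual: the proof of D

Let $p$ be a hyperfibration. Then $P$ has trivial restriction and $S$ is maximal. So the datum of $p^h$ is exact, and $p^\vee$ exists and is equivalent to $p^h$.

In [1], a map $X\to Y$ of $\mathbb E^*$ is a class of spans $X\xleftarrow{v}Z\xrightarrow{c}Y$, with $v$ subvertical, $c$ prone and $\overline v=\overline c$. Spans are identified along mediating subvertical partial isomorphisms. To compose them, one completes a prone $c$ over $u$ and a subvertical $v$ over $e$, with a common codomain, to a square $wc=c'v$. Here $c'$ is prone over $ue$, and $w$ lies over $e'=\overline{ue}$ [1, Lemma 4.15].

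By (F2), a prone map has the form $c=(u,\gamma)$ with $\gamma$ invertible in $P$. Put $c^\sharp=(u,\gamma^{-1})$, a map of $G(P^{\rm op})$ with the same source and target. By (2), $\sharp$ preserves composition. Define
$$\Phi:\mathbb E^*\to\mathbb E^\vee,\qquad\Phi[v,c]=v^\circ c^\sharp .$$
If $v=(\overline u,\varphi)$, then $\Phi[v,c]=(u,\gamma^{-1}\varphi)$, with the composite taken in $P$.

Two spans over $u$ give the same value exactly when $(\varphi,\gamma)=(\beta\varphi',\beta\gamma')$ for an isomorphism $\beta$. This says that they are identified along $(\overline u,\beta)$. Every $(u,\chi)$ is a value: choose a prone $c=(u,\gamma)$ in $\mathbb E$ and take $\varphi=\gamma\chi$. So $\Phi$ is well defined and bijective on maps.

In a composition square, write $c=(u,\gamma)$, $v=(e,\varphi)$, $c'=(ue,\gamma')$ and $w=(e',\psi)$. Commutativity says $\psi\,(e'^*\gamma)=\gamma'\,(u^*\varphi)$, or equivalently
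$$\gamma'^{-1}\psi=(u^*\varphi)(e'^*\gamma^{-1}).$$
This is the equation $w^\circ c'^\sharp=c^\sharp v^\circ$. Together with (3), it shows that $\Phi$ preserves composition.

Finally, $\Phi$ lies over $\mathbb B$ and sends a restriction idempotent $[d,d]$ to $(pd,1)$. So it preserves identities and restrictions. This completes the proof of the Main Theorem. ∎

## 8. Examples

**1. Exact duals without admissibility or separation.** If all vertical maps are partial isomorphisms, then (H) and (BC) hold, with $\widehat v=\overline{v^{-1}}$. In a discrete latent fibration $\mathsf{Elt}(F)\to\mathbb B$, a map is determined by its codomain and its image, so a vertical map equals its witness. Hence every discrete latent fibration has an exact dual, although these are generally not admissible [1, Example 4.2].

Take a non-admissible one, and an inverse category $\mathbb I$ with nontrivial restriction. Then $\mathsf{Elt}(F)\times\mathbb I\to\mathbb B$ is neither admissible nor separated. Its vertical maps are partial isomorphisms, so it has an exact dual.

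**2. Families.** Let $\mathbb K$ be a nonempty restriction category. Consider set-indexed families of its objects. A map $(X_i)_{i\in I}\to(Y_j)_{j\in J}$ is a partial function $u:I\rightharpoonup J$ with maps $X_i\to Y_{u(i)}$ for $i\in\operatorname{dom}u$. With componentwise restriction, this is an admissible latent fibration over sets and partial functions. The part of its fibre with extent $U\subseteq I$ is equivalent to $\mathbb K^U$.

It is a hyperfibration only if every map of $\mathbb K$ is total. By Corollary 6.3, it has an exact dual precisely when $\mathbb K$ is a birestriction category.

**3. Lax partial lenses.** The lax simple fibration $\mathbb X(\mathbb X)\to\mathbb X$ of [1] is generally not hyperconnected. Its standard lifts $(f,\overline{\pi_0f}\,\pi_1)$ have prone restrictions. So A gives a dual hyperfibration on the same objects. Its maps $(\Sigma,X)\to(\Sigma',X')$ are the pairs
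$$f:\Sigma\to\Sigma',\qquad g:\Sigma\times X'\to X,\qquad\overline g\le\overline{\pi_0f}.$$
These are lenses whose backward part may fail where the forward part is defined. The dual of the strict simple fibration, which is the case covered by [1], requires $\overline g=\overline{\pi_0f}$.

**4. Conditions on the fibres alone do not suffice.** The latent fibration of propositions [1, §3.2.5] is separated, so its fibres have trivial restriction and are birestriction categories. Suppose $e\ne1$ in $\mathcal O(A)$. The total vertical map $1_A:(A,e)\to(A,1)$ is not hyper-open: its source has at least two restriction idempotents, and its target has only one. So there is no exact dual.

**5. (H) does not imply (BC).** Let $\mathbb B$ be the category $0\xrightarrow{u}1$ with trivial restriction. Let $Q(1)$ be the category $x\xrightarrow{\varphi}y$ with trivial restriction, and let $Q(0)$ be finite sets and partial injections. Let $u^*\varphi$ be the map $\emptyset\to\{*\}$.

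Then $G(Q)$ is admissible and satisfies (H). However, $u^*\widehat\varphi$ is the identity of $\{*\}$, whereas $\widehat{u^*\varphi}$ is nowhere defined. So there is no exact dual.
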